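\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{remark} \newtheorem*{rem}{Remark}

\newcommand{\Ss}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\intoo}[2]{\mathopen{]}#1\,,#2\mathclose{[}}
\newcommand{\intff}[2]{\mathopen{[}#1\,,#2\mathclose{]}}
\newcommand{\intfo}[2]{\mathopen{[}#1\,,#2\mathclose{[}}

\title{Invariant measures and semi conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monclair proved that a pair of circle actions preserving a volume form outside the graph of a semi conjugacy $h$ is semi conjugate to an action of a subgroup of $\PSL(2,\R)$, and is conjugate to one if $h$ is a homeomorphism. We give a shorter proof, in which the estimates on derivatives are replaced by one inequality between measures of rectangles. It applies to every invariant Radon measure of full support, and yields a conjugacy for the first action as soon as $h$ is injective.
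\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Semi conjugacy}
Throughout, $\Ss^1=\R/\Z$ is identified with $\R\cup\{\infty\}$ by $z=-\cot \pi x$, and homeomorphisms preserve the orientation. A non constant map $h:\Ss^1\to\Ss^1$ is \textbf{non decreasing of degree one} if it has a non decreasing lift $\tilde h$ commuting with $x\mapsto x+1$. If two representations $\rho_1,\rho_2:\Gamma\to\Homeo(\Ss^1)$ satisfy $h\circ\rho_1(\gamma)=\rho_2(\gamma)\circ h$ for every $\gamma$, then $(\rho_1,\rho_2,h)$ is called a \textbf{semi conjugate triple}, and $\rho_1$ is \textbf{semi conjugate} to $\rho_2$. A group or a representation is \textbf{topologically Fuchsian} if some homeomorphism conjugates it into $\PSL(2,\R)$. Discreteness is not required.

Let $G(h)$ be the graph of $h$ with its jumps filled in, i.e.\ the image in $\Ss^1\times\Ss^1$ of $\{(x,y)\in\R^2 \mid \tilde h(x^-)\le y\le \tilde h(x^+)\}$. This compact set projects onto both factors. It is invariant under the action $(\rho_1,\rho_2)$ of $\Gamma$, and so is its complement $M_h$.

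\subsection{Area preserving actions}
The triple is \textbf{area preserving} if $\Gamma$ preserves a continuous volume form on $M_h$. Such triples arise from isometry groups of Lorentz surfaces, and the main result about them is the following.

\begin{theo}[Monclair, Theorems 1.1 and 1.2 of \cite{Mon14a}]\label{main}
If $(\rho_1,\rho_2,h)$ is area preserving, then $\rho_1$ is semi conjugate to a representation in $\PSL(2,\R)$. If moreover $h\in\Homeo(\Ss^1)$, then $\rho_1$ is topologically Fuchsian.
\end{theo}

\subsubsection{Results}
A continuous volume form defines a \textbf{Radon measure of full support}, i.e.\ a Borel measure that is finite on compact sets and positive on non empty open sets. Theorem \ref{main} is therefore contained in the statement that we will prove.

\begin{theo}\label{measure}
Let $(\rho_1,\rho_2,h)$ be a semi conjugate triple that preserves a Radon measure of full support on $M_h$. Then $\rho_1$ is semi conjugate to a representation in $\PSL(2,\R)$. If $h$ is injective, then $\rho_1$ is topologically Fuchsian.
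\end{theo}

\subsubsection{Earlier work}
The proof in \cite{Mon14a} collapses intervals in both circles and shows that the resulting action has the convergence property. To do so, it bounds derivatives on the original circles with the Jacobian equation and Fatou's Lemma, first for sequences with three limit values, then for sequences with two. Global fixed points are treated separately. The case of $C^2$ forms is also covered by the Lorentzian methods of \cite{Mon14c}.

Short arguments were known for $h=Id$, where $M_h$ is the cylinder $\C=\Ss^1\times\Ss^1\setminus\Delta$. One of them builds an invariant Riemannian metric on triples of points \cite{Mon14b}, and needs the two actions to be differentiably the same. The other, which is the closest to ours, is Proposition 1.1 of Navas \cite{Nav06}, with a proof that he attributes to Yoccoz. It concerns symmetric Radon measures on $\C$ for which horizontal and vertical lines are negligible and all rectangles $\intfo{a}{b}\times\mathopen{]}b\,,c]$ have infinite mass. We borrow from it the idea of comparing rectangles. Its hypotheses are not available here, since a volume form can have finite total area, and collapsing an interval puts mass on a line.

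The new point is that neither hypothesis is needed. Instead of a rectangle whose mass tends to infinity, we use one whose mass tends to zero (Lemma \ref{rectangle}). Since the measure is now arbitrary, we can push it to the collapsed circle and never return to the original ones.

Like \cite{Mon14a}, \cite{Mon14b} and \cite{Nav06}, we conclude with the convergence group theorem (Theorem \ref{cgt}). It is the only non elementary result that we quote, and we use no lemma from these papers.

\subsection{Overview}
Section \ref{sec:dynamics} recalls two standard tools, and section \ref{sec:proof} contains the whole proof. Section \ref{sec:example}, which is independent, shows by an example that the conjugacy can fail when $h$ is not injective.

\section{Circle dynamics}\label{sec:dynamics}

\subsection{Convergence groups}

\begin{defi}\label{def:convergence}
A subgroup of $\Homeo(\Ss^1)$ is a \textbf{convergence group} if each of its sequences has a subsequence $(f_n)$ of one of the following types:
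\begin{enumerate}
\item $f_n\to f$ and $f_n^{-1}\to f^{-1}$ uniformly, for some $f\in\Homeo(\Ss^1)$;
\item there are $a,b\in\Ss^1$ such that $f_n\to b$ locally uniformly on $\Ss^1\setminus\{a\}$ and $f_n^{-1}\to a$ locally uniformly on $\Ss^1\setminus\{b\}$.
\end{enumerate}
\end{defi}

The two halves of (2) are equivalent: both say that for all neighbourhoods $V$ of $a$ and $W$ of $b$, we have $f_n(V)\cup W=\Ss^1$ for large $n$.

\begin{theo}[\cite{Tuk88}, \cite{Hin90}, \cite{Gab92}, \cite{CJ94}]\label{cgt}
Every convergence group in $\Homeo(\Ss^1)$, discrete or not, is topologically Fuchsian.
\end{theo}

\subsection{Minimal sets and collapsing}\label{subsec:collapse}
The following facts are classical (see \cite{Ghy01}). Let $\rho:\Gamma\to\Homeo(\Ss^1)$ be a representation. By Zorn's Lemma, a non empty closed invariant set contains a minimal one $L$. The non isolated points of $L$ form a closed invariant subset, so $L$ is either finite or perfect.

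Now let $L$ be any non empty perfect invariant set. The components of $\Ss^1\setminus L$, called \textbf{gaps}, have disjoint closures. Shrinking each closure to a point gives a continuous surjection $p:\Ss^1\to\Ss^1$, non decreasing of degree one. As $\rho$ permutes the fibres of $p$, it induces a \textbf{collapsed action} $\hat\rho:\Gamma\to\Homeo(\Ss^1)$ with $p\circ\rho(\gamma)=\hat\rho(\gamma)\circ p$. For $L=\Ss^1$, we take $p=Id$.

\section{Convergence property for invariant measures}\label{sec:proof}

\subsection{Measures on pairs of points}
Let $\nu$ be a Radon measure of full support on $\C$. We denote by $G_\nu$ the group of circle homeomorphisms whose diagonal action preserves $\nu$. We will use twice the fact that a sequence of arcs whose lengths do not tend to $0$ has a subsequence whose terms contain a common open arc.

\begin{lemma}\label{rectangle}
Let $f_n\in G_\nu$ converge uniformly to a constant $b$ on some open arc $I$. If $K\subset\Ss^1\setminus\{b\}$ is a compact arc, then the length of $f_n^{-1}(K)$ tends to $0$.
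\end{lemma}

\begin{proof}
If not, then up to a subsequence there is an open arc $J$ with $f_n(J)\subset K$ for all $n$. Choose disjoint open arcs $I_1,I_2\subset I$. For each $n$, at least one of $f_n(I_1)$, $f_n(I_2)$ misses $b$. Up to another subsequence, we can assume that it is always $f_n(I_1)$.

For $0<\e<d(b,K)$, set $U_\e=\{x\mid 0<d(x,b)<\e\}$. For large $n$ we have $f_n(I_1)\subset U_\e$, hence $I_1\times J\subset \C$ and
$$0<\nu(I_1\times J)=\nu\big(f_n(I_1)\times f_n(J)\big)\le \nu(U_\e\times K).$$
The sets $U_\e\times K$ are relatively compact in $\C$, so they have finite measure, and they decrease to the empty set as $\e\to0$. Hence $\nu(U_\e\times K)\to0$, a contradiction.
\end{proof}

\begin{prop}\label{pairs}
The group $G_\nu$ is topologically Fuchsian.
\end{prop}

\begin{proof}
By Theorem \ref{cgt}, it is enough to check Definition \ref{def:convergence} for a sequence $(f_n)$ in $G_\nu$. If $(f_n)$ and $(f_n^{-1})$ are both equicontinuous, then Ascoli's Theorem gives a subsequence of type (1).

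Otherwise, by symmetry, we can assume that $(f_n^{-1})$ is not equicontinuous. Up to a subsequence, there are arcs $A_n$ shrinking to a point $b$ such that the arcs $f_n^{-1}(A_n)$ have length bounded below, and even contain a common open arc $I$. Thus $f_n\to b$ uniformly on $I$. Fix $y\ne b$, and extract again so that $f_n^{-1}(y)$ converges to a point $a$. By Lemma \ref{rectangle}, $f_n^{-1}\to a$ uniformly on every compact arc of $\Ss^1\setminus\{b\}$ that contains $y$. This subsequence is of type (2).
\end{proof}

\subsection{The collapsed action}
From now on, $(\rho_1,\rho_2,h)$ is a semi conjugate triple preserving a Radon measure $\mu$ of full support on $M_h$. Let $F$ be the set of points of $\Ss^1$ that have no neighbourhood on which $h$ is constant. It is closed and $\rho_1$-invariant, and it is non empty because $h$ is not constant.

Since $\tilde h$ is monotone, each horizontal slice $H_y=\{x\mid (x,y)\in G(h)\}$ is the image of an interval $\intff{\alpha}{\beta}\subset\R$, possibly a point, such that $h\equiv y$ on $\intoo{\alpha}{\beta}$.

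\begin{prop}\label{collapsed}
If $L\subset F$ is a non empty perfect $\rho_1$-invariant set, then the collapsed action $\hat\rho$ defined by $\rho_1$ and $L$ is topologically Fuchsian.
\end{prop}

\begin{proof}
The collapsing map $p$ is constant on each slice $H_y$, because $\intoo{\alpha}{\beta}$ misses $F$ and is therefore empty or contained in a gap of $L$. So we can define $q:\Ss^1\to\Ss^1$ by
$$q(y)=p(x)\quad\text{whenever }(x,y)\in G(h).$$
This map is continuous, since its graph is a continuous image of the compact set $G(h)$. It is onto, since $p$ is onto and $G(h)$ projects onto the first factor. The invariance of $G(h)$ gives $q\circ\rho_2(\gamma)=\hat\rho(\gamma)\circ q$.

The map $\Pi(x,y)=(p(x),q(y))$ is thus a continuous surjection of the torus that sends $G(h)$ into $\Delta$, and the action $(\rho_1,\rho_2)$ to the diagonal action of $\hat\rho$. The preimage of a compact subset of $\C$ is a compact subset of $M_h$, and the preimage of a non empty open set is a non empty open set. Hence $\nu(A)=\mu(\Pi^{-1}(A))$ defines a Radon measure of full support on $\C$, and $\hat\rho(\Gamma)\subset G_\nu$. Proposition \ref{pairs} concludes.
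\end{proof}

\subsection{Elementary groups}
As in \cite{Mon14a}, finite orbits lead to rotations.

\begin{lemma}\label{finite}
If $\rho_1$ preserves a set of $k\ge1$ points, then it is semi conjugate to an action by rotations.
\end{lemma}

\begin{proof}
List the lifts of these points as an increasing sequence $(x_j)_{j\in\Z}$, so that $x_{j+k}=x_j+1$. Each $\rho_1(\gamma)$ shifts the indices by some $\sigma(\gamma)\in\Z/k\Z$, and $\sigma$ is a morphism. Set $\tilde\psi(x_j)=j/k$, and $\tilde\psi\equiv(j+\frac12)/k$ on $\intoo{x_j}{x_{j+1}}$. The induced circle map $\psi$ is non constant and non decreasing of degree one, and $\psi\circ\rho_1(\gamma)=\psi+\sigma(\gamma)/k$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{measure}]
Let $L\subset F$ be a minimal closed $\rho_1$-invariant set. If $L$ is finite, then Lemma \ref{finite} applies. If not, then $L$ is perfect, and Proposition \ref{collapsed} provides $\varphi\in\Homeo(\Ss^1)$ such that $\rho=\varphi\hat\rho\varphi^{-1}$ has values in $\PSL(2,\R)$. The triple $(\rho_1,\rho,\varphi\circ p)$ is semi conjugate.

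If $h$ is injective, then $F=\Ss^1$. Proposition \ref{collapsed} applies to $L=\Ss^1$, for which $\hat\rho=\rho_1$.
\end{proof}

The proof is complete. The two remarks below show that the result does not depend on the convention chosen for semi conjugacy.

\begin{rem}
Equivariant monotone maps also exist in the opposite direction: send $y$ to the first point of $p^{-1}(y)$ in the collapsed case, and $\intfo{j/k}{(j+1)/k}$ to $x_j$ in Lemma \ref{finite}. So Theorem \ref{measure} also holds for the symmetric definition of \cite{BFH16}, which asks for a map each way and allows constant maps.
\end{rem}

\begin{rem}
When $L=\{x_0\}$, the map $\psi$ of Lemma \ref{finite} is constant outside $x_0$. If $\mu$ has a continuous positive density $\omega$, then $\psi$ can be chosen injective on an open arc, with an affine action in place of rotations. This is shown in Lemma 3.3 of \cite{Mon14a}; here is a version of the argument.

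The point $y_0=h(x_0)$ is fixed by $\rho_2$, so $I=\Ss^1\setminus H_{y_0}$ is a $\rho_1$-invariant open arc. It is not empty: otherwise $h$ would equal $y_0$ outside one point, this point would be $x_0$ because $x_0\in F$, and $h$ would be constant. Let $\psi:I\to\R$ be a primitive of $\omega(\cdot,y_0)$. For compact arcs $A,B\subset I$ of positive length, the ratio of lengths $|\psi(A)|/|\psi(B)|$ is the limit of $\mu(A\times J)/\mu(B\times J)$ as the arc $J$ shrinks to $y_0$. It is therefore $\Gamma$-invariant, so each $\psi\rho_1(\gamma)\psi^{-1}$ is the restriction of a unique increasing affine map. Setting $\psi\equiv\infty$ outside $I$ gives a semi conjugacy from $\rho_1$ to this affine action.
\end{rem}

\section{A non elementary example}\label{sec:example}

Theorem 1.3 of \cite{Mon14a} gives an area preserving action of the free group $\mathbb F_3$ that is not topologically Fuchsian. We describe a quicker example. It is only $C^1$, and it has an element that fixes a whole arc rather than exactly three points. It comes from a Denjoy type opening of a parabolic orbit, which is done for a single map in section 4.2 of \cite{Mon14a}. We use an atomic conformal measure, a standard object for Kleinian groups (see \cite{AFT}).

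\begin{prop}
There is an area preserving triple $(\rho_1,\rho_2,h)$ of faithful $C^1$ actions of $\mathbb F_3$ such that some non trivial element of $\rho_2(\mathbb F_3)$ is the identity on an arc.
\end{prop}

\begin{proof}
Let $\tau(z)=z+3$ and $\upsilon(z)=z/(3z+1)$. By ping-pong on $\{|z|\ge\frac32\}$ and $\{|z|\le\frac23\}$, they generate a free group under which the images of $J=\{\frac23<z<\frac32\}$ are pairwise disjoint. Let $\rho_1$ be the projective action of the subgroup $\Gamma=\langle\tau,\upsilon^2,\upsilon\tau\upsilon^{-1}\rangle\simeq\mathbb F_3$.

We measure lengths and derivatives in $\R/\Z$. If $\gamma^{-1}(i)=s+it$, then
$$\gamma'(z)=\frac{t(1+z^2)}{(z-s)^2+t^2},\qquad\gamma'(\infty)=t.$$
Since $\Gamma\subset\PSL(2,\Z)$, we have $t\le1$, with equality if $\gamma$ fixes $\infty$. So $w(\gamma(\infty))=\gamma'(\infty)$ is a well defined function on the orbit of $\infty$. Replacing $\gamma$ by some $\gamma\tau^n$, we can assume that $|s|\le\frac32$, and then $|\gamma(J)|\ge t|J|/10$. As the arcs $\gamma(J)$ are disjoint, $w$ is summable.

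Let $m$ be the probability measure proportional to $\mathrm{Leb}+\sum_x w(x)\delta_x$. It satisfies $m(\gamma A)=\int_A\gamma'\,dm$. Its distribution function $h$ is strictly increasing, and $G(h)=\{(x,y)\mid x=q(y)\}$ for a continuous map $q$ that sends Lebesgue measure to $m$. Let $\rho_2(\gamma)$ send each fibre $q^{-1}(x)$ affinely onto $q^{-1}(\gamma x)$, preserving the orientation. Then $(\rho_1,\rho_2,h)$ is a semi conjugate triple, and $\rho_2$ is faithful because $q\circ\rho_2(\gamma)=\gamma\circ q$.

We have $|\rho_2(\gamma)(B)|=\int_B\gamma'(q(y))\,dy$ when $B$ is a union of fibres or lies in a single fibre, hence for every arc $B$. So $\rho_2(\gamma)$ is $C^1$, with derivative $\gamma'\circ q$. The invariance of the Liouville form $dx\wedge dy/\sin^2\pi(x-y)$ under $\PSL(2,\R)$ now shows that $(\rho_1,\rho_2)$ preserves
$$\frac{dx\wedge dy}{\sin^2\pi(x-q(y))},$$
which is a continuous volume form on $M_h$. Finally, $\rho_2(\tau)$ is the identity on the arc $q^{-1}(\infty)$.
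\end{proof}

Exchanging the factors gives an area preserving triple $(\rho_2,\rho_1,q)$, with $q$ continuous, whose first action is not topologically Fuchsian.

\begin{thebibliography}{Mon14a}

\bibitem[AFT04]{AFT} J.W. Anderson, K. Falk, P. Tukia: \emph{Conformal measures associated to ends of hyperbolic $n$-manifolds}, arXiv:math/0409582

\bibitem[BFH16]{BFH16} M. Bucher, R. Frigerio, T. Hartnick: \emph{A note on semi-conjugacy for circle actions}, Enseign. Math. (2), \textbf{62} (2016), p. 317--360

\bibitem[CJ94]{CJ94} A. Casson, D. Jungreis: \emph{Convergence groups and Seifert fibered $3$-manifolds}, Invent. Math., \textbf{118} (1994), p. 441--456

\bibitem[Gab92]{Gab92} D. Gabai: \emph{Convergence groups are Fuchsian groups}, Ann. of Math. (2), \textbf{136} (1992), p. 447--510

\bibitem[Ghy01]{Ghy01} \'E. Ghys: \emph{Groups acting on the circle}, Enseign. Math. (2), \textbf{47} (2001), p. 329--407

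\bibitem[Hin90]{Hin90} A. Hinkkanen: \emph{Abelian and nondiscrete convergence groups on the circle}, Trans. Amer. Math. Soc., \textbf{318} (1990), p. 87--121

\bibitem[Mon14a]{Mon14a} D. Monclair: \emph{Convergence groups and semi conjugacy}, arXiv:1404.2829

\bibitem[Mon14b]{Mon14b} D. Monclair: \emph{Differentiable conjugacy for groups of area preserving circle diffeomorphisms}, arXiv:1402.0424

\bibitem[Mon14c]{Mon14c} D. Monclair: \emph{Isometries of Lorentz surfaces and convergence groups}, arXiv:1402.7179

\bibitem[Nav06]{Nav06} A. Navas: \emph{Reduction of cocycles and groups of diffeomorphisms of the circle}, Bull. Belg. Math. Soc. Simon Stevin, \textbf{13} (2006), p. 193--205; arXiv:math/0508640

\bibitem[Tuk88]{Tuk88} P. Tukia: \emph{Homeomorphic conjugates of Fuchsian groups}, J. Reine Angew. Math., \textbf{391} (1988), p. 1--54

\end{thebibliography}
\end{document}
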